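# A Mellin–Barnes integral for the wave functions of the $BC_n$ hyperbolic Sutherland model

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kharchev and Khoroshkin found a Mellin–Barnes integral for the wave functions of the $GL_n$ hyperbolic Sutherland model. We extend their theorem to the $BC_n$ model, in every rank and with three independent couplings. We construct an $n^2$-fold integral of gamma functions and powers, and prove that it is an explicit multiple of the Heckman–Opdam hypergeometric function of type $BC_n$. It therefore diagonalizes all the commuting Hamiltonians. A confluent limit gives wave functions of the $GL_n$ model in a Morse potential.

## 1. Introduction

### 1.1. Previous results

Kharchev and Khoroshkin [KK1] proved that, for every $g>0$, an explicit Mellin–Barnes integral is an eigenfunction of
$$H_A=-\sum_i\partial_{x_i}^2+\sum_{i<j}\frac{2g(g-1)}{\sinh^2(x_i-x_j)}.$$
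They obtained the dual difference equations in [KK2]. Belousov, Cherepanov, Derkachov and Khoroshkin [BCDK] identified this integral with the Euler-type integral of Hallnäs and Ruijsenaars [HR] and with the $\mathfrak{gl}_n$ Heckman–Opdam function. The relativistic version is in [BDKK]. All these results concern type $A$. For the Toda chain, Mellin–Barnes formulas with a boundary were found by Iorgov and Shadura [IS] in type $B$, and by Belousov, Derkachov and Khoroshkin [BDK] in type $BC$.

We treat the Sutherland model with a boundary:
$$H=H_A+\sum_{i<j}\frac{2g(g-1)}{\sinh^2(x_i+x_j)}+\sum_i\left(\frac{g_1(g_1-1)}{\sinh^2x_i}-\frac{g_2(g_2-1)}{\cosh^2x_i}\right).$$
Both $H_A$ and the $BC$ Toda Hamiltonian are degenerations of $H$. Apart from series expansions, explicit formulas for its wave functions in arbitrary rank were known in special cases:

- for $g\in\{0,1\}$, and hence for integer $g$ by shift operators [Sh];
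- as matrix integrals, for one-parameter families of couplings with $g\in\{\frac12,1,2\}$ [RV];
- for degenerate spectral parameters [BO], and in the polynomial case [Ok, OO].

For all nonnegative multiplicities, McSwiggen and Sahi [MS] proved that a Laplace-type representation exists. Their measure is obtained as a limit and is not given in closed form. To my knowledge, no explicit integral was known for general rank, couplings and spectral parameter. Theorem 1 provides one.

### 1.2. The new result

Put
$$s=\frac{g_1+g_2}2,\quad r=\frac{g_1-g_2+1}2,\quad a=r+s,\quad \rho_i=s+(n-i)g,\quad h=s+\frac{(n-1)g}2,$$
$$\delta(x)=\prod_i|\sinh x_i|^{2g_1}(\cosh x_i)^{2g_2}\prod_{i<j}|\sinh^2x_i-\sinh^2x_j|^{2g}.$$
Let $F_\lambda(x)$ be the Heckman–Opdam hypergeometric function, evaluated at $2x$, for the roots $\pm e_i$, $\pm2e_i$, $\pm e_i\pm e_j$ with multiplicities $g_1-g_2$, $g_2$, $g$. It is analytic on $\mathbb R^n$, invariant under the group $W$ of signed permutations, and normalized by $F_\lambda(0)=1$. It is entire in $\lambda$ and meromorphic in the couplings [HS, Op].

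We write $\Gamma(\alpha\pm\beta)=\Gamma(\alpha+\beta)\Gamma(\alpha-\beta)$, $\Sigma\mu=\sum_i\mu_i$ and $[u]=\prod_iu_i$. A scalar added to a vector is added to each component. On $\mathbb C^k$ put
$$G(\mu)=\prod_{i\ne j}\Gamma(g+\mu_i-\mu_j),\qquad m_k(\mu)=\frac1{k!\,\Gamma(g)^k\,G(\mu)\prod_{i\ne j}\Gamma(\mu_i-\mu_j)},\qquad dm_k=m_k\prod_i\frac{d\mu_i}{2\pi\mathrm i}.$$
For $\mu\in\mathbb C^k$ and $\nu\in\mathbb C^{k-1}$ define
$$K_k(\mu,\nu)=\prod_{i,j}\Gamma\Big(\frac g2\pm(\mu_i-\nu_j)\Big),$$
$$\Lambda_k(\mu,\nu;\ell)=\frac{\prod_i\Gamma(\mu_i\pm\ell)}{\prod_j\Gamma(g+\nu_j\pm\ell)}\prod_{i,j}\Gamma(\mu_i-\nu_j)\,\Gamma(g+\nu_j-\mu_i).$$
Choose real numbers $c_1,\dots,c_n$ with
$$\max_j|\operatorname{Re}\lambda_j|<c_1<\dots<c_n<\operatorname{Re}s,\qquad c_{k+1}-c_k<\operatorname{Re}g.\tag{1}$$
Starting from $\Psi_0=M_0=1$, define for $1\le k\le n$
$$\Psi_k(\mu;u)=\int_{\operatorname{Re}\nu_j=c_n}K_k(\mu,\nu)\,u_k^{\Sigma\mu-\Sigma\nu}\,\Psi_{k-1}(\nu;u)\,dm_{k-1}(\nu),\tag{2}$$
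$$M_k(\mu;\lambda)=\int_{\operatorname{Re}\nu_j=c_{k-1}}\Lambda_k(\mu,\nu;\lambda_k)\,M_{k-1}(\nu;\lambda)\,dm_{k-1}(\nu).\tag{3}$$
For $k=1$ there is no integration. Up to normalization and an affine change of the variables, $\Psi_n$ is the integral of [KK1] with $u_i=e^{2x_i}$. Our integral is
$$\boxed{\ \mathcal B_\lambda(u)=[u]^{-h}\int_{\operatorname{Re}\mu_i=c_n}\ \prod_{i=1}^n\frac{\Gamma(s-\mu_i)}{\Gamma(r+\mu_i)}\ M_n(\mu;\lambda)\,\Psi_n(\mu;u)\,dm_n(\mu).\ }\tag{4}$$
Written out, it has $n^2$ variables. They form two Gelfand–Tsetlin triangles with the common top row $\mu$.

**Theorem 1.** *Let $n\ge1$, $g,g_1,g_2\in\mathbb C$ and $\lambda\in\mathbb C^n$, with $\operatorname{Re}g>0$ and $\max_j|\operatorname{Re}\lambda_j|<\operatorname{Re}s$.*

*(a) The $n^2$-fold integral (4) converges absolutely for $u\in(\mathbb C\setminus(-\infty,0])^n$. It does not depend on the choice (1), and it is holomorphic in $u$, $\lambda$ and the couplings.*

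*(b) For $x_1,\dots,x_n>0$,*
$$\mathcal B_\lambda(\sinh^2x_1,\dots,\sinh^2x_n)=\prod_{k=1}^n\frac{\Gamma(s+\lambda_k)\,\Gamma(s-\lambda_k)}{\Gamma(kg)\,\Gamma\big(g_1+\frac12+(k-1)g\big)}\ F_\lambda(x).\tag{5}$$
*At couplings where $F_\lambda$ is singular, the right side is understood by continuity. The function $\delta^{1/2}\mathcal B_\lambda$ satisfies $H\psi=-4\big(\sum_j\lambda_j^2\big)\psi$, and also the eigenvalue equations of all the higher commuting Hamiltonians.*

*(c) If $g>0$ is real, then (a) and (b) hold for all $g_1,g_2\in\mathbb C$ and all $\lambda\in\mathbb C^n$ with $s\pm\lambda_j\notin(-\infty,0]$, provided the contours are bent as in Section 8.*

The Hamiltonians of types $B_n$, $C_n$ and $D_n$ are the cases $g_2=0$, $g_1=g_2$ and $g_1=g_2=0$. For $n=1$, formula (5) is Barnes' integral for ${}_2F_1(s+\lambda,s-\lambda;a;-u)$.

**Theorem 2.** *Let $g>0$ and $\max_j|\operatorname{Re}\lambda_j|<\operatorname{Re}s$. Let $\mathcal B^\circ_\lambda$ be the integral (4) with the factors $1/\Gamma(r+\mu_i)$ deleted, and put $v_i=e^{2x_i}$. Then*
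$$\prod_iv_i^se^{-1/(2v_i)}\prod_{i<j}|v_i-v_j|^g\ \mathcal B_\lambda^\circ(v)$$
*is a nonzero eigenfunction of $H_A+\sum_i\big(e^{-4x_i}+(4s-2)e^{-2x_i}\big)$ with eigenvalue $-4\sum_j\lambda_j^2$.*

Wave functions for this last model were previously obtained as confluent limits in [vDE].

### 1.3. Method and sources of ideas

We show that the $BC_n$ Hamiltonians act on $GL_n$ wave functions as explicit difference operators in $\mu$, and that $M_n$ diagonalizes the transposed operators. A uniqueness lemma then gives (5) up to a constant, which we compute with Gustafson's integral.

The expansion of boundary wave functions over $GL_n$ wave functions follows [IS, BDK]. Formulas (3) and (4) are modelled on Okounkov's branching rule and binomial formula for $BC$ interpolation polynomials [Ok, OO]. At the elliptic level, Rains' interpolation kernel [Ra] is an analogous continuous extension of interpolation functions. The residue argument in Lemma 4 follows [KK2], and the commutator computation in Section 5 goes back to Lassalle [L]. The recursive integration in Section 7 follows Anderson's proof of Selberg's formula [A].

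## 2. Quoted results

In this section the multiplicities are positive, $\partial_i=\partial/\partial u_i$ and $\mathbb R_+=(0,\infty)$.

**Type $BC$** ([HS, Part I], [Op]). There are commuting $W$-invariant differential operators $D_1,\dots,D_n$, with coefficients rational in the $e^{x_i}$ and polynomial in the couplings, such that
$$D(z)F_\lambda=\prod_i(\lambda_i^2-z)\,F_\lambda,\qquad D(z)=(-z)^n+\sum_{j=1}^n(-z)^{n-j}D_j.$$
The commuting Hamiltonians are $\delta^{1/2}D_j\delta^{-1/2}$, and $H=-4\delta^{1/2}D_1\delta^{-1/2}$. In the variables $u_i=\sinh^2x_i$,
$$D_1=L_0+\square_1+a\,\partial,\qquad L_0=\square_2+(2s+1)\sum_iu_i\partial_i+\sum_i\rho_i^2,\tag{6}$$
where $\partial=\sum_i\partial_i$ and $\square_m=\sum_iu_i^m\partial_i^2+2g\sum_{i\ne j}\frac{u_i^m}{u_i-u_j}\partial_i$.

**(B1)** On $W$-invariant functions, $D_j$ is a polynomial of degree $2j$ in the Cherednik operators. Hence it preserves $\mathcal D=C_c^\infty(\mathbb R^n)^W$, and $\sup|D_j\psi|\le C\|\psi\|_{C^{2n}}$ for $\psi\in\mathcal D$ supported in a fixed ball. It is symmetric for the form $\int\psi\psi'\delta\,dx$.

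**(B2)** Let $PW$ be the space of Laplace transforms of functions in $C_c^\infty(\mathbb R^n)$. The map $\psi\mapsto\widehat\psi(\xi)=\int\psi F_\xi\,\delta\,dx$ is a bijection from $\mathcal D$ to $PW^W$. This is Opdam's Paley–Wiener theorem.

**(B3)** For $\lambda\in\mathrm i\mathbb R^n$, the function $F_\lambda$ is bounded on $\mathbb R^n$. For a partition $\kappa$ with at most $n$ parts, $F_{\kappa+\rho}$ is a Jacobi polynomial. It lies in the span $V_\kappa$ of the monomial symmetric polynomials in $u$ indexed by partitions $\eta\preceq\kappa$. Here $\eta\preceq\kappa$ means $\eta_1+\dots+\eta_j\le\kappa_1+\dots+\kappa_j$ for all $j$.

**Type $A$.** Let $F^A_\mu(u)$, $u\in\mathbb R_+^n$, be the $\mathfrak{gl}_n$ Heckman–Opdam function of multiplicity $g$ at the point $\log u$. It satisfies
$$F^A_\mu(1,\dots,1)=1,\qquad F^A_{\mu+c}=[u]^cF^A_\mu,\qquad F^A_\mu(1/u)=F^A_{-\mu}(u).$$
Put $\phi_\mu=[u]^{-h}F^A_\mu$. For $I\subset\{1,\dots,n\}$ put
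$$A_I(\mu)=\prod_{i\in I,\,j\notin I}\frac{\mu_i-\mu_j-g}{\mu_i-\mu_j},\qquad e_I=\sum_{i\in I}e_i.$$

**(A1)** If $\kappa\in\mathbb Z^n$ is weakly decreasing and $\mu=\kappa+\rho$, then $\phi_\mu$ is the Jack (Laurent) polynomial $P_\kappa(u)/P_\kappa(1,\dots,1)$. Its eigenvalue equation and Pieri rule [M, Ch. VI] read
$$L_0\phi_\mu=\Big(\sum_i\mu_i^2\Big)\phi_\mu,\qquad\Big(\sum_iu_i^{-1}\Big)\phi_\mu=\sum_iA_{\{i\}}(\mu)\,\phi_{\mu-e_i}.$$

**(A2)** The Taylor coefficients of $\phi_\mu$ at $u=(1,\dots,1)$ are polynomials in $\mu$. Indeed, they are entire, and $|F^A_\mu(e^t)|\le Ce^{C|\mu||t|}$ for small complex $t$ by [Op, Prop. 6.1]. Cauchy's estimates on a polydisc of radius comparable to $(1+|\mu|)^{-1}$ then show that they grow polynomially.

**(A3)** By [BCDK], for $g>1$,
$$\Psi_n(\mu;u)=b_n\,G(\mu)\,F^A_\mu(u),\qquad b_n=\prod_{k=1}^n\frac{\Gamma(g)}{\Gamma(kg)}.$$
This is stated there for imaginary $\mu$ and imaginary contours. By translation and analytic continuation, it holds for $g>0$ and $|\operatorname{Re}\mu_i-c_n|<g/2$.

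**(A4)** Put $\sigma=(n-1)g$ and $d\omega(u)=[u]^{-\sigma-1}\prod_{i<j}|u_i-u_j|^{2g}du$. Let $\mathsf E(v,u)$ be the type $A$ Dunkl kernel evaluated at $(-v,u)$. It is positive and symmetric in $(v,u)$, and it satisfies $\mathsf E(0,u)=1$ and $\mathsf E(v+1,u)=e^{-\Sigma u}\mathsf E(v,u)$. Brennecken and Rösler [BR] proved that, for $\operatorname{Re}\xi_i>\sigma$ and $v\in\mathbb R_+^n$,
$$\int_{\mathbb R_+^n}\mathsf E(v,u)F^A_\xi(u)\,d\omega(u)=d_n\prod_i\Gamma\Big(\xi_i-\frac\sigma2\Big)\,F^A_{-\xi}(v).$$
The constant $d_n>0$ depends only on $n$ and $g$.

**Gustafson's integral** [G, Thm. 5.1]. If $\alpha,\beta\in\mathbb C^{k+1}$ and $-\operatorname{Re}\beta_l<c<\operatorname{Re}\alpha_l$ for all $l$, then
$$\frac1{k!}\int_{\operatorname{Re}\mu_i=c}\frac{\prod_{i=1}^k\prod_{l=1}^{k+1}\Gamma(\alpha_l-\mu_i)\Gamma(\beta_l+\mu_i)}{\prod_{i\ne j}\Gamma(\mu_i-\mu_j)}\prod_i\frac{d\mu_i}{2\pi\mathrm i}=\frac{\prod_{l,l'}\Gamma(\alpha_l+\beta_{l'})}{\Gamma(\Sigma\alpha+\Sigma\beta)}.\tag{7}$$

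## 3. Convergence

For $y\in\mathbb R^k$ and $y'\in\mathbb R^{k-1}$ put
$$\|y\|=\sum_i|y_i|,\qquad V(y)=\sum_{i<j}|y_i-y_j|,\qquad E(y,y')=\sum_{i,j}|y_i-y'_j|-V(y)-V(y').$$

**Lemma 3.** *We have $E(y,y')\ge0$ and*
$$\max\Big\{|\Sigma y-\Sigma y'|,\ \big|\|y\|-\|y'\|\big|\Big\}\le E(y,y')+\|y\|-\|y'\|.\tag{8}$$
*In particular, $E(y,y')\ge2(\|y'\|-\|y\|)$.*

*Proof.* Let $N(t)$ and $N'(t)$ count the components of $y$ and $y'$ that exceed $t$. Counting the pairs separated by $t$ gives
$$E=\int\big(N(k-1-N')+N'(k-N)-N(k-N)-N'(k-1-N')\big)\,dt=\int(N-N')(N-N'-1)\,dt.$$
Put $\chi=N-N'$ for $t>0$ and $\chi=1-N+N'$ for $t<0$. This function is integer-valued and compactly supported, and
$$E=\int(\chi^2-\chi)\,dt,\qquad\|y\|-\|y'\|=\int\chi\,dt,\qquad\Sigma y-\Sigma y'=\int\chi\operatorname{sgn}t\,dt.$$
All the assertions follow from $|\chi|\le\chi^2$. ∎

Write $X\lesssim Y$ if $|X|/Y$ is bounded by a polynomial in the imaginary parts of the variables, locally uniformly in their real parts and in the parameters. By Stirling's formula, $1/\Gamma(\zeta)\lesssim e^{\pi|\operatorname{Im}\zeta|/2}$, and $\Gamma(\zeta)\lesssim e^{-\pi|\operatorname{Im}\zeta|/2}$ at a positive distance from the poles. With $y=\operatorname{Im}\mu$ and $y'=\operatorname{Im}\nu$, we get
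$$m_k\lesssim e^{2\pi V(y)},\qquad K_k\lesssim e^{-\pi(E+V(y)+V(y'))},\qquad\Lambda_k\lesssim e^{-\pi(E+V(y)+V(y')+\|y\|-\|y'\|)}.\tag{9}$$

**Proof of Theorem 1(a).** For an array $Y=(y^1,\dots,y^n)$ with $y^k\in\mathbb R^k$, put $Q(Y)=\|y^n\|+\sum_kE(y^k,y^{k-1})$. Summing (8) over $k$ gives
$$\max_k\|y^k\|\le Q(Y),\qquad\sum_k|\Sigma y^k-\Sigma y^{k-1}|\le Q(Y).\tag{10}$$
Let $Y$ and $Z$ be the imaginary parts of the triangles belonging to $\Psi_n$ and $M_n$. Both have top row $y=\operatorname{Im}\mu$. By (1), every gamma function in the numerator of the integrand has an argument with positive real part. If $|\arg u_i|\le\theta<\pi$, then (9) and (10) show that the full integrand is
$$\lesssim\exp\big(-\pi Q(Y)-\pi Q(Z)+\pi\|y\|+\theta Q(Y)\big).$$
Put $\varepsilon=(\pi-\theta)/2$. Since $\pi\|y\|\le\varepsilon Q(Y)+(\pi-\varepsilon)Q(Z)$, this exponential is at most $e^{-\varepsilon Q(Y)-\varepsilon Q(Z)}$. By (10), it decays exponentially in all $n^2$ variables. This proves absolute convergence and holomorphy.

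The choices (1) form a nonempty convex set. By Cauchy's theorem we can pass between any two of them in small steps, moving one contour at a time. ∎

By Lemma 3, the integral over $y'$ of a polynomial times $e^{-\pi E(y,y')}$ is polynomially bounded in $y$. Induction using (9) therefore gives, for $u\in\mathbb R_+^n$,
$$\Psi_k(\mu;u)\lesssim e^{-\pi V(y)},\qquad M_k(\mu;\lambda)\lesssim e^{-\pi V(y)-\pi\|y\|}.\tag{11}$$
The first bound holds for $|\operatorname{Re}\mu_i-c_n|<\operatorname{Re}g/2$. The second holds for $0<\operatorname{Re}\mu_i-c_{k-1}<\operatorname{Re}g$ if $k\ge2$, and for $\operatorname{Re}\mu>|\operatorname{Re}\lambda_1|$ if $k=1$. The functions are holomorphic in these regions.

**Standing assumptions for Sections 4–7.** We assume that
$$g>2\text{ is irrational},\qquad s>r>ng,\qquad\lambda\in\mathrm i\mathbb R^n,\qquad\lambda_1^2,\dots,\lambda_n^2\text{ are distinct and nonzero}.\tag{12}$$
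The multiplicities $2r-1$, $s-r+\frac12$ and $g$ are then positive. We take $c_k=kg/2$, so that $M_k$ is holomorphic for $|\operatorname{Re}\mu_i-c_k|<g/2$. For $u\in\mathbb R_+^n$, the modulus of the full integrand depends on $u$ only through the factor $[u]^{c_n-h}$. Hence
$$|\mathcal B_\lambda(u)|\le C\,[u]^{g/2-s}.\tag{13}$$

## 4. A commuting family of difference operators

Let $T_I$ be the shift $\mu\mapsto\mu+e_I$. Define
$$B_I(\mu)=\prod_{i\in I,\,j\notin I}\frac{g-1-\mu_i+\mu_j}{\mu_i-\mu_j},\qquad\mathcal P_k(z)=\sum_{I\subset\{1,\dots,k\}}(-1)^{|I|}B_I(\mu)\prod_{i\notin I}(\mu_i^2-z)\ T_I.$$
Let $\mathcal P_k^*(z)$ be its conjugate by $\mu\mapsto-\mu$:
$$\mathcal P_k^*(z)=\sum_I(-1)^{|I|}B_I(-\mu)\prod_{i\notin I}(\mu_i^2-z)\ T_I^{-1}.$$
In particular, $\mathcal P_0=\mathcal P_0^*=1$.

**Lemma 4.** *With $\mathcal P_k$ acting on $\mu$ and $\mathcal P^*_{k-1}$ acting on $\nu$,*
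$$\mathcal P_k(z)\Lambda_k(\mu,\nu;\ell)=(\ell^2-z)\,\mathcal P^*_{k-1}(z)\Lambda_k(\mu,\nu;\ell).$$

*Proof.* Put $\alpha=g-1$ and $f(t)=(t-\alpha)/t$, so that $f(t)f(\alpha-t)=1$. After division by $\Lambda_k$, the claim becomes $X_k=(\ell^2-z)X_k'$, where
$$X_k=\sum_{I\subset\{1,\dots,k\}}(-1)^{|I|}\prod_{i\notin I}(\mu_i^2-z)\prod_{i\in I}\left[(\mu_i^2-\ell^2)\frac{\prod_{l\notin I}f(\mu_i-\mu_l)}{\prod_jf(\mu_i-\nu_j)}\right],$$
$$X'_k=\sum_{J\subset\{1,\dots,k-1\}}(-1)^{|J|}\prod_{j\notin J}(\nu_j^2-z)\prod_{j\in J}\left[\big((\nu_j+\alpha)^2-\ell^2\big)\frac{\prod_{l\notin J}f(\nu_l-\nu_j)}{\prod_if(\mu_i-\nu_j)}\right].$$
For $k=1$ this says $(\mu_1^2-z)-(\mu_1^2-\ell^2)=\ell^2-z$.

Let $k\ge2$ and argue by induction. Regard $\Delta=X_k-(\ell^2-z)X'_k$ as a rational function of $v=\nu_{k-1}$, with the other variables generic. It is symmetric in $\mu$ and in $\nu$, so the apparent simple poles at $v=\nu_j$ cancel. The other possible poles are simple and lie at $v=\mu_i-\alpha$.

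At $v=\mu_k-\alpha$, only the terms with $k\in I$ or $k-1\in J$ are singular. Using $f(t)f(\alpha-t)=1$, we find that the values there of $(\mu_k-v-\alpha)X_k$ and $(\mu_k-v-\alpha)X'_k$ are $RX_{k-1}$ and $RX'_{k-1}$, with the same factor
$$R=-\alpha\big((v+\alpha)^2-\ell^2\big)\frac{\prod_{j<k-1}f(\nu_j-v)}{\prod_{i<k}f(\mu_i-v)}.$$
By induction and symmetry, $\Delta$ is a polynomial in $v$.

As $v\to\infty$ we have $X_k=O(1)$. Also $X'_k=O(v)$, because the $v^2$ terms belonging to $J$ and $J\cup\{k-1\}$ cancel. Thus $\deg\Delta\le1$.

At $v=\mu_k$, the terms with $k\in I$ or $k-1\in J$ vanish. The remaining terms give $X_k=(v^2-z)X_{k-1}$ and $X'_k=(v^2-z)X'_{k-1}$. So $\Delta$ vanishes at $\mu_k$, and by symmetry at all of $\mu_1,\dots,\mu_k$. Since $k\ge2$, we conclude that $\Delta=0$. ∎

**Lemma 5.** *The operators $\mathcal P_k(z)$, $z\in\mathbb C$, commute with one another. So do the operators $\mathcal P^*_k(z)$.*

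*Proof.* The two statements are equivalent by conjugation. By induction on $k$ and Lemma 4, the commutator
$$[\mathcal P_k(z),\mathcal P_k(z')]=\sum_{\beta\in\{0,1,2\}^k}C_\beta(\mu)T^\beta$$
annihilates $\Lambda_k(\mu,\nu;\ell)$ for all $\nu$ and $\ell$. Here $T^\beta$ is the shift by $\beta$. In Pochhammer notation,
$$\frac{T^\beta\Lambda_k}{\Lambda_k}=\pm\prod_i(\mu_i-\ell)_{\beta_i}(\mu_i+\ell)_{\beta_i}\prod_{i,j}\frac{(\mu_i-\nu_j)_{\beta_i}}{(\mu_i-\nu_j+1-g)_{\beta_i}}.$$
Suppose the commutator is nonzero, and choose a componentwise minimal $\beta'$ with $C_{\beta'}\ne0$. For generic $\mu$, set $\nu_j=\mu_j+\beta'_j$ for $j<k$ and $\ell=\mu_k+\beta'_k$. The displayed ratio is finite, because $g\notin\mathbb Z$. It is nonzero exactly when $\beta\le\beta'$. Hence $C_{\beta'}=0$, a contradiction. ∎

**Lemma 6.** *Let $\xi$ be holomorphic near $\{c-1\le\operatorname{Re}\mu_i\le c\}\subset\mathbb C^k$, and let $\eta$ be holomorphic near $\{c\le\operatorname{Re}\mu_i\le c+1\}$. Suppose that for some $\varepsilon>0$ we have $\xi(\mu)\eta(\mu')\lesssim e^{-2\pi V(y)-\varepsilon\|y\|}$ on these sets whenever $\operatorname{Im}\mu=\operatorname{Im}\mu'=y$. Then*
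$$\int_{\operatorname{Re}\mu_i=c}(\mathcal P_k^*(z)\xi)\,\eta\,dm_k=\int_{\operatorname{Re}\mu_i=c}\xi\,(\mathcal P_k(z)\eta)\,dm_k.$$

*Proof.* The functions $m_k(\mu)B_I(\pm\mu)$ are entire and $\lesssim e^{2\pi V(y)}$. For a pair $i\in I$, $j\notin I$ put $t=\mu_i-\mu_j$. Under $\mu\mapsto\mu-e_I$, this pair multiplies $m_k$ by $\frac{(t-1)(g-1+t)}{-t(g-t)}$. Its factor in $B_I(\mu-e_I)$ is $\frac{g-t}{t-1}$. Therefore
$$m_k(\mu-e_I)B_I(\mu-e_I)=m_k(\mu)B_I(-\mu).$$
In the term indexed by $I$ on the left of the assertion, substitute $\mu\mapsto\mu+e_I$. Then move the contours of $\mu_i$, $i\in I$, from real part $c-1$ back to $c$. The integrand is holomorphic and decays exponentially in between. We obtain the term indexed by $I$ on the right. ∎

**Proposition 7.** *For $\operatorname{Re}\mu_i=c_k$ we have $\mathcal P_k(z)M_k=\prod_{j=1}^k(\lambda_j^2-z)\,M_k$.*

*Proof.* Since $g/2>1$, formula (3) is valid at all the points $\mu+e_I$. Apply $\mathcal P_k(z)$ under the integral and use Lemma 4. This settles $k=1$.

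For $k\ge2$, apply Lemma 6 with $\xi=\Lambda_k(\mu,\cdot\,;\lambda_k)$, $\eta=M_{k-1}$ and $c=c_{k-1}$. Both functions are holomorphic where required, again because $g/2>1$. The decay hypothesis follows from (9), (11) and Lemma 3. The result follows by induction. ∎

## 5. The $BC_n$ Hamiltonians acting on $GL_n$ wave functions

Put $U(\mu)=G(\mu)\prod_i\Gamma(s-\mu_i)/\Gamma(r+\mu_i)$. The functional equation of $\Gamma$ gives
$$\mathcal R(z):=U^{-1}\circ\mathcal P_n^*(z)\circ U=\sum_IA_I(\mu)\prod_{i\notin I}(\mu_i^2-z)\prod_{i\in I}(\mu_i-s)(\mu_i+r-1)\ T_I^{-1}.\tag{14}$$

**Proposition 8.** *We have $D(z)\phi_\mu(u)=\mathcal R(z)\phi_\mu(u)$, where $D(z)$ acts on $u$ and $\mathcal R(z)$ acts on $\mu$.*

*Proof.* **Step 1: $D_1$ on Jack polynomials.** Let $\mu=\kappa+\rho$ be as in (A1). Say that an operator $X$ has *weights* $w_i(\mu)$ if
$$X\phi_\mu=\sum_iw_i(\mu)A_{\{i\}}(\mu)\phi_{\mu-e_i}$$
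for all such $\mu$. In that case $[X,L_0]$ has weights $(2\mu_i-1)w_i$. By (A1), multiplication by $p=\sum_iu_i^{-1}$ has weights $1$. Direct differentiation gives
$$[p,L_0]=2\partial+(2s-1)p,\qquad[\partial,L_0]=2\square_1+(2s+1)\partial.$$
So $\partial$ has weights $\mu_i-s$, and $\square_1$ has weights $(\mu_i-s)(\mu_i-s-1)$. By (6),
$$D_1\phi_\mu=\Big(\sum_i\mu_i^2\Big)\phi_\mu+\sum_iA_{\{i\}}(\mu)(\mu_i-s)(\mu_i+r-1)\,\phi_{\mu-e_i}.\tag{15}$$

**Step 2: $D(z)$ on Jack polynomials.** The coefficients of $\mathcal R(z)$ are finite on $\rho+\mathbb Z^n$, because $g$ is irrational. Suppose that $\kappa$ is a partition and $\kappa-e_I$ is not. Then the coefficient of $T_I^{-1}$ vanishes at $\mu=\kappa+\rho$. Indeed, either $\mu_i-\mu_{i+1}=g$ for some $i\in I$ with $i+1\notin I$, or else $n\in I$ and $\mu_n=s$.

We can therefore define a linear operator on symmetric polynomials by
$$\widetilde D(z)\phi_{\kappa+\rho}=\big(\mathcal R(z)\phi_\mu\big)\big|_{\mu=\kappa+\rho}.$$
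These operators commute, by Lemma 5 and (14). By (15), the coefficient of $(-z)^{n-1}$ in $\widetilde D(z)$ is $D_1$. Hence $\widetilde D(z)$ commutes with $D_1$.

The space $V_\kappa$ has the basis $\{\phi_{\eta+\rho}:\eta\preceq\kappa\}$. The operator $\widetilde D(z)$ preserves $V_\kappa$ and is triangular in this basis, with diagonal entries $\prod_i((\eta_i+\rho_i)^2-z)$. For $\eta\prec\kappa$, summation by parts gives
$$\sum_i(\kappa_i+\rho_i)^2-\sum_i(\eta_i+\rho_i)^2=\sum_i(\kappa_i-\eta_i)(\kappa_i+\eta_i+2\rho_i)>0,$$
since the last factor is positive and strictly decreasing in $i$.

Thus $\sum_i(\kappa_i+\rho_i)^2$ is a simple eigenvalue of $D_1$ on $V_\kappa$, and its eigenvector has a nonzero $\phi_{\kappa+\rho}$-component. By (B3), this eigenvector is $F_{\kappa+\rho}$. Commutativity and triangularity now give
$$\widetilde D(z)F_{\kappa+\rho}=\prod_i\big((\kappa_i+\rho_i)^2-z\big)F_{\kappa+\rho}=D(z)F_{\kappa+\rho}.$$
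The $F_{\kappa+\rho}$ form a basis of the symmetric polynomials, so $\widetilde D(z)=D(z)$ on that space. This proves the proposition at $\mu=\kappa+\rho$ for every partition $\kappa$.

**Step 3: general $\mu$.** Multiply the difference of the two sides by $\prod_{i<j}(\mu_i-\mu_j)$ and by a common denominator of the coefficients of $D(z)$. The result is real analytic in $u\in\mathbb R_+^n$. By (A2), its Taylor coefficients at $(1,\dots,1)$ are polynomials in $\mu$. They vanish on the Zariski dense set of points $\kappa+\rho$, so they vanish identically. ∎

## 6. Identification up to a constant

For $u\in\mathbb R_+^n$ put
$$\Theta(\mu;u)=[u]^{-h}\prod_i\frac{\Gamma(s-\mu_i)}{\Gamma(r+\mu_i)}\,\Psi_n(\mu;u)=b_nU(\mu)\phi_\mu(u),$$
where the second equality is (A3). Then $\mathcal B_\lambda=\int\Theta M_n\,dm_n$. In particular, $\mathcal B_\lambda$ is symmetric in $u$.

Proposition 8 and (14) give $D(z)\Theta=\mathcal P^*_n(z)\Theta$. We may differentiate under the integral, because it converges locally uniformly for complex $u$. By (11), Lemma 6 applies with $\xi=\Theta$, $\eta=M_n$ and $c=c_n$. Using Proposition 7, we obtain
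$$D(z)\mathcal B_\lambda=\int(\mathcal P^*_n(z)\Theta)M_n\,dm_n=\int\Theta\,(\mathcal P_n(z)M_n)\,dm_n=\prod_j(\lambda_j^2-z)\,\mathcal B_\lambda.\tag{16}$$

**Lemma 9.** *The function $\Phi(x)=\mathcal B_\lambda(\sinh^2x_1,\dots,\sinh^2x_n)$ is a constant multiple of $F_\lambda(x)$.*

*Proof.* The function $\Phi$ is $W$-invariant and smooth off the coordinate hyperplanes. By (13), on bounded sets
$$|\Phi|\,\delta\le C\prod_i|x_i|^{g+2r-1},\qquad\text{and}\quad g+2r-1>2n.\tag{17}$$
Let $p_j(\xi)$ be the $j$-th elementary symmetric polynomial in $\xi_1^2,\dots,\xi_n^2$, and put $D_j'=D_j-p_j(\lambda)$. We claim that
$$\int\Phi\,(D_j'\psi)\,\delta\,dx=0\qquad\text{for all }\psi\in\mathcal D.\tag{18}$$
If $\psi$ vanishes near the coordinate hyperplanes, this follows from (16) and the symmetry in (B1).

For general $\psi$, choose an even smooth function $\chi$ that vanishes near $0$ and equals $1$ outside $[-1,1]$. Put $\chi_\varepsilon(x)=\prod_i\chi(x_i/\varepsilon)$. Then (18) holds for $\chi_\varepsilon\psi$. By (B1), the function $D_j'((1-\chi_\varepsilon)\psi)$ is $O(\varepsilon^{-2n})$. Its support has volume $O(\varepsilon)$, and $|\Phi|\delta=O(\varepsilon^{2n})$ there by (17). Letting $\varepsilon\to0$ proves (18).

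Now let $\psi\in\mathcal D$ satisfy $\widehat\psi(\lambda)=0$. Then $\widehat\psi$ vanishes on the orbit $W\lambda$. An element of $PW$ that vanishes at a point $\xi^0$ lies in $\sum_i(\xi_i-\xi_i^0)PW$, because a test function with integral zero is the divergence of a compactly supported smooth vector field. By the Chinese remainder theorem, $\widehat\psi\in\mathfrak I\cdot PW$, where $\mathfrak I\subset\mathbb C[\xi]$ is the ideal of $W\lambda$.

The polynomials $p_j-p_j(\lambda)$ generate $\mathfrak I$. Indeed, their common zero set is $W\lambda$, and their Jacobian is nonzero there by (12). Averaging over $W$, we get
$$\widehat\psi=\sum_j(p_j-p_j(\lambda))\,\Xi_j,\qquad\Xi_j\in PW^W.$$
By (B1) and (B2), $\psi=\sum_jD'_j\psi_j$ with $\psi_j\in\mathcal D$. So $\int\Phi\psi\,\delta\,dx=0$ by (18).

Thus the functional $\psi\mapsto\int\Phi\psi\,\delta\,dx$ on $\mathcal D$ vanishes on the kernel of $\psi\mapsto\int F_\lambda\psi\,\delta\,dx$, and is a multiple of it. Since $\Phi$ and $F_\lambda$ are both $W$-invariant, the lemma follows. ∎

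## 7. The constant

Let $q$ be a large real number and put $\tau=q+r+\sigma$. Let $\langle\cdot\rangle_q$ denote the average over $\mathbb R_+^n$ with respect to the probability measure proportional to
$$[u]^{a+\sigma}[1+u]^{-\tau}d\omega(u)=[u]^{a-1}[1+u]^{-\tau}\prod_{i<j}|u_i-u_j|^{2g}\,du.$$
As $q\to\infty$, this measure converges weakly to the point mass at $u=0$. By (B3), $\langle F_\lambda\rangle_q\to1$. So the constant in Lemma 9 equals $\lim_{q\to\infty}\langle\mathcal B_\lambda\rangle_q$.

**The integral over $u$.** Since $[v]^\tau=F^A_{\rho-h+\tau}(v)$, formula (A4) gives
$$[1+u]^{-\tau}=C_\tau\int e^{-\Sigma v}\,\mathsf E(v,u)\,[v]^\tau d\omega(v)$$
with a constant $C_\tau>0$. Insert this and apply (A4) twice, first in $u$ and then in $v$:
$$\int F^A_\xi(u)[1+u]^{-\tau}d\omega(u)=C_\tau d_n^2\prod_i\Gamma\Big(\xi_i-\frac\sigma2\Big)\Gamma\Big(\tau-\xi_i-\frac\sigma2\Big).$$
We use this with $\xi=\mu+r+\sigma/2$, so that $F_\xi^A=[u]^{a+\sigma}\phi_\mu$, in the two cases $\mu=\rho$ and $\operatorname{Re}\mu_i=c_n$. In both cases $\operatorname{Re}\xi_i>\sigma$ and $\operatorname{Re}(\tau-\xi_i)>\sigma$. In the first case $\phi_\mu=1$, and in the second $|\phi_\mu|\le C_\mu[u]^{g/2-s}$. Since $\mathsf E>0$ and $a+g/2-s>0$, Fubini's theorem applies. Dividing the two results gives
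$$\langle\phi_\mu\rangle_q=\prod_i\frac{\Gamma(r+\mu_i)\,\Gamma(q-\mu_i)}{\Gamma(r+\rho_i)\,\Gamma(q-\rho_i)}.$$
The estimate behind (13) allows us to average (4) under the integral sign. Hence
$$\langle\mathcal B_\lambda\rangle_q=\frac{b_nS_n}{\prod_i\Gamma(r+\rho_i)\Gamma(q-\rho_i)},\tag{19}$$
where $S_0=1$ and
$$S_k=\int_{\operatorname{Re}\mu_i=c_k}\prod_{i=1}^k\Gamma(s-\mu_i)\Gamma(q-\mu_i)\ G(\mu)\,M_k(\mu;\lambda)\,dm_k(\mu).$$

**The integrals $S_k$.** Insert (3) into $S_k$. By (9) and (11), the integrand in $(\mu,\nu)$ is $\lesssim e^{-2\pi\|y\|-\pi E(y,y')}$. This is integrable by Lemma 3, so we may integrate over $\mu$ first. That integral is $\Gamma(g)^{-k}$ times (7), with
$$\alpha=(s,\ q,\ g+\nu_1,\dots,g+\nu_{k-1}),\qquad\beta=(\lambda_k,\ -\lambda_k,\ -\nu_1,\dots,-\nu_{k-1}).$$
Its value is
$$\frac{\Gamma(s\pm\lambda_k)\Gamma(q\pm\lambda_k)}{\Gamma(g)\,\Gamma(q+s+(k-1)g)}\ G(\nu)\prod_j\Gamma(s-\nu_j)\Gamma(q-\nu_j)\Gamma(g+\nu_j\pm\lambda_k).$$
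The factors $\Gamma(g+\nu_j\pm\lambda_k)$ cancel the denominator of $\Lambda_k$, and the remaining integral over $\nu$ is $S_{k-1}$. Therefore
$$S_n=\prod_{k=1}^n\frac{\Gamma(s\pm\lambda_k)\,\Gamma(q\pm\lambda_k)}{\Gamma(g)\,\Gamma(q+\rho_k)}.\tag{20}$$
The derivation of (20) uses only (1) and $q>c_n$. Combining (19) and (20) gives
$$\langle\mathcal B_\lambda\rangle_q=\prod_{k=1}^n\frac{\Gamma(s\pm\lambda_k)}{\Gamma(kg)\,\Gamma(a+(k-1)g)}\cdot\prod_{k=1}^n\frac{\Gamma(q\pm\lambda_k)}{\Gamma(q\pm\rho_k)}.$$
The second product tends to $1$ as $q\to\infty$. Since $a=g_1+\frac12$, this proves (5) under the assumptions (12).

## 8. End of the proof of Theorem 1

**Part (b).** The domain
$$\{(g,r,s,\lambda):\ \operatorname{Re}g>0,\ \max_j|\operatorname{Re}\lambda_j|<\operatorname{Re}s\}$$
is convex. On it, the left side of (5) is holomorphic and the right side is meromorphic. The parameters satisfying (12) are dense in a nonempty open subset of $\mathbb R^3\times\mathrm i\mathbb R^n$. By the identity theorem, (5) holds on the whole domain. The eigenvalue equations (16) extend in the same way, since $D(z)$ depends polynomially on the couplings.

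**Part (c).** Let $g>0$ and $s\pm\lambda_j\notin(-\infty,0]$. Choose $\varepsilon\in(0,g)$ and a smooth function $\varphi:\mathbb R\to\mathbb R$, constant outside a compact set, such that for both signs and all $j$
$$\pm\operatorname{Re}\lambda_j<\varphi(\pm\operatorname{Im}\lambda_j),\qquad\varphi(\operatorname{Im}s)+n\varepsilon<\operatorname{Re}s.\tag{21}$$
This is possible because any point $\pm\lambda_j$ at the same height as $s$ lies strictly to the left of $s$. In (2)–(4), replace each line with real part $c_k$ by the curve
$$\{\varphi(t)+k\varepsilon+\mathrm it:\ t\in\mathbb R\}.$$

On these curves, the argument of every gamma function in the numerator has bounded real part and stays at a positive distance from $(-\infty,0]$. For example, if $\mu_i-\nu_j$ in (3) is real, then it equals $\varepsilon$. So the proof of part (a) applies without change. The choices (21) form a convex set, and the integral does not depend on the choice.

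Now fix $g$, $r$, $\lambda$ and the contours, and replace $s$ by $s+t$ with $t\ge0$. Conditions (21) persist, and the integral is holomorphic in $t$ near $[0,\infty)$. For large $t$ a constant $\varphi$ also satisfies (21), so part (b) applies. Analytic continuation to $t=0$ proves (c). ∎

## 9. Proof of Theorem 2

Fix $g$, $s$ and $\lambda$, put $u=rv$, and let $r\to+\infty$. The integrand of $\Gamma(r)^nr^{nh}\mathcal B_\lambda(rv)$ is that of $\mathcal B^\circ_\lambda(v)$ multiplied by
$$\prod_i\frac{\Gamma(r)\,r^{\mu_i}}{\Gamma(r+\mu_i)}.$$
Each factor tends to $1$. Each is also bounded by $Ce^{\pi|\operatorname{Im}\mu_i|/2}$, uniformly in $r\ge1$. This follows from the classical inequality $|\Gamma(t+\mathrm iy)|\ge\Gamma(t)(\cosh\pi y)^{-1/2}$ for $t\ge\frac12$. The majorant of Section 3 therefore applies uniformly in $r$, and
$$\Gamma(r)^nr^{nh}\mathcal B_\lambda(rv)\longrightarrow\mathcal B^\circ_\lambda(v)$$
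locally uniformly for $|\arg v_i|<\pi$. The derivatives converge as well.

In the variables $v$, the operator (6) is $L_0+r^{-1}(\square_1+(r+s)\partial)$. Passing to the limit gives
$$(L_0+\partial)\mathcal B^\circ_\lambda=\Big(\sum_j\lambda_j^2\Big)\mathcal B^\circ_\lambda.$$
Put $v_i=e^{2x_i}$ and $\psi_0=\prod_iv_i^se^{-1/(2v_i)}\prod_{i<j}|v_i-v_j|^g$. Direct conjugation gives
$$-4\,\psi_0\,(L_0+\partial)\,\psi_0^{-1}=H_A+\sum_i\big(e^{-4x_i}+(4s-2)e^{-2x_i}\big),$$
which proves the eigenvalue equation.

Finally, for large $q$, formulas (A3), (A4) and (20) give
$$\int_{\mathbb R_+^n}\mathcal B_\lambda^\circ(1/u)\,[u]^{q-s}e^{-\Sigma u}\,d\omega(u)=d_nb_nS_n\ne0.$$
So $\mathcal B^\circ_\lambda$ is not identically zero. ∎
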